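# A one-identity proof of the asymptotic covering theorem for the rank metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadouleau and Yan proved that the optimal asymptotic rate of a rank-metric covering code is $(1-r)(1-br)$. We give a self-contained proof in a few lines. The existence of optimal coverings follows from one division-free block-matrix identity, with no probabilistic argument, greedy algorithm or choice of pivots. The resulting codes are coordinate subspaces of the space of matrices.

## 1. The theorem and previous proofs

Fix a prime power $q$. The rank distance between $X,Y\in\mathbb F_q^{m\times n}$ is $\operatorname{rk}(X-Y)$. For an integer $0\le\rho\le\min(m,n)$, a set $C\subseteq\mathbb F_q^{m\times n}$ is a *$\rho$-covering* if every matrix is within distance $\rho$ of a member of $C$. Let $K(m,n,\rho)$ be the least size of a $\rho$-covering.

Expansion in a basis of $\mathbb F_{q^m}$ over $\mathbb F_q$ identifies $\mathbb F_{q^m}^n$ isometrically with $\mathbb F_q^{m\times n}$. So $K(m,n,\rho)$ is the number written $K_{\mathrm R}(q^m,n,\rho)$ in [1].

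**Theorem 1** (Gadouleau and Yan [1, Theorem 1]). *Let $n\to\infty$ with $0\le\rho\le\min(m,n)$, $n/m\to b\in[0,\infty)$ and $\rho/n\to r$. Then*

$$
\frac{\log_q K(m,n,\rho)}{mn}\longrightarrow(1-r)(1-br).
$$

The lower bound is the standard sphere-covering count. The substance of the theorem is that coverings of this rate exist. I know of three earlier routes to that fact. Write $V$ for the size of a ball of radius $\rho$.

1. **Greedy covering.** The proof in [1] uses the Johnson–Stein–Lovász algorithm to obtain $K\le (q^{mn}/V)(1+\ln V)$, and combines this with a two-sided estimate of $V$.

2. **Random covering.** Averaging over all codes of a given size, as is also done in [1], can replace the greedy algorithm. It still needs a lower estimate of $V$.

3. **A nonlinear construction.** In [2], Gadouleau and Yan show that the matrices whose first $\rho$ rows vanish and which have at most $n-\rho$ nonzero columns form a $\rho$-covering. Its size is at most $\binom n\rho q^{(m-\rho)(n-\rho)}$. This also gives the upper bound in Theorem 1, although [2] does not state that consequence. To cover a matrix, their proof takes the rank $s$ of its first $\rho$ rows and selects a nonsingular $s\times s$ submatrix there. It uses the inverse of that submatrix to build a completion of rank $s$, and then corrects $\rho-s$ further columns.

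The survey [3, §2.6] refers to [1] for the theorem. For later work on the covering radius of rank-metric codes, see [4, 5, 6].

### What is new

We replace these arguments by identity (2) below. It gives the recursion

$$
K(m,n,\rho)\le q\,K(m-1,n-1,\rho-1), \tag{1}
$$

and hence the upper bound in the following finite form of Theorem 1.

**Theorem 2.** *For $0\le\rho\le\min(m,n)$, put $D=(m-\rho)(n-\rho)$. Then*

$$
q^{D-n}\le K(m,n,\rho)\le q^{D+\rho}.
$$

Unlike routes 1 and 2, the proof of the upper bound uses no general covering lemma and no information about $V$. Unlike route 3, it selects no submatrix or basis and inverts nothing. The same formula applies to every matrix.

To my knowledge, recursion (1), the resulting proof, and the coverings in Section 3 are new. The lower bound is standard and is included for completeness.

The identity is a variant of one step of Gaussian elimination. Lowering rank by changing a corner block is the idea behind Valiant's upper bound on matrix rigidity [7]. Adjusting a pivot to make it a unit before passing to the Schur complement is the idea behind Han and Nicholson's theorem that matrix rings over clean rings are clean [8]. No result from the references is used in the proof.

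## 2. The proof

**Upper bound in Theorem 2.** Let $\rho\ge1$. Split off the first row and column of an arbitrary $m\times n$ matrix, so that $a$ is a scalar, $u$ is a row and $v$ is a column (empty blocks are allowed). Then

$$
\boxed{\;
\begin{pmatrix}a&u\\ v&N\end{pmatrix}
=
\begin{pmatrix}1\\ v\end{pmatrix}\begin{pmatrix}1&u\end{pmatrix}
+
\begin{pmatrix}a-1&0\\ 0&N-vu\end{pmatrix}.
\;}\tag{2}
$$

The first summand has rank one. If $C'$ is a $(\rho-1)$-covering of $\mathbb F_q^{(m-1)\times(n-1)}$, then $N-vu$ is within distance $\rho-1$ of some $W\in C'$. So the $q|C'|$ matrices

$$
\begin{pmatrix}t&0\\0&W\end{pmatrix},\qquad t\in\mathbb F_q,\quad W\in C',
$$

form a $\rho$-covering. This proves (1). Applying it $\rho$ times gives

$$
K(m,n,\rho)\le q^\rho K(m-\rho,n-\rho,0)=q^{\rho+D}.
$$

**Lower bound in Theorem 2.** A matrix of rank at most $\rho$ has $\rho$ columns that span all its columns. It is determined by the positions of these columns, their entries, and coefficients expressing the other $n-\rho$ columns in terms of them. Hence

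$$
V\le 2^n\,q^{m\rho}\,q^{\rho(n-\rho)}\le q^{n+mn-D},
$$

and so $K(m,n,\rho)\ge q^{mn}/V\ge q^{D-n}$. ∎

**Proof of Theorem 1.** Since $\rho\le n$, Theorem 2 gives

$$
\left|\frac{\log_qK(m,n,\rho)}{mn}-\Bigl(1-\frac\rho n\Bigr)\Bigl(1-\frac\rho m\Bigr)\right|\le\frac1m .
$$

The hypotheses give $m\to\infty$, $\rho/n\to r$ and $\rho/m\to br$. ∎

The proof covers both $n\le m$ and $n>m$, the case $b=0$, and the extreme values of $r$. It shows that the lower limit used in [1] is a limit, and its error bound is uniform in $q$.

## 3. Complements

### The code

Unrolling the recursion gives the $\rho$-covering by block-diagonal matrices

$$
\mathcal C=\Bigl\{\operatorname{diag}(t_1,\dots,t_\rho,W):\ t_i\in\mathbb F_q,\ W\in\mathbb F_q^{(m-\rho)\times(n-\rho)}\Bigr\}.
$$

It consists of all matrices supported on a fixed set of $D+\rho$ positions. Thus explicit $\mathbb F_q$-linear codes attain the optimal asymptotic rate. (Linearity over $\mathbb F_{q^m}$ is not part of Theorem 1 and is not claimed.) Applying (2) $\rho$ times finds a codeword within distance $\rho$ of any given matrix in $O(\rho mn)$ field operations.

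### Covering radius exactly $\rho$

One may instead define $K(m,n,\rho)$ using codes whose covering radius is exactly $\rho$. Both theorems hold with that definition too. The lower bound is unaffected, so only the upper bound needs checking.

Suppose $\rho<n$. Let $M$ have ones at the positions $(i,i+1)$ for $1\le i\le\rho$, and zeros elsewhere. For every $X\in\mathcal C$, the submatrix of $M-X$ on rows $1,\dots,\rho$ and columns $2,\dots,\rho+1$ is triangular with unit diagonal. Hence $\operatorname{rk}(M-X)\ge\rho$, and $\mathcal C$ has covering radius exactly $\rho$.

If $\rho=n$, then $n\le m$ and the code $\{0\}$ has covering radius exactly $\rho$.

### A sharper finite bound

If we allow division and give up linearity, the factor $q$ in (1) becomes $2$.

**Proposition 3.** *For $0\le\rho\le\min(m,n)$, we have $K(m,n,\rho)\le 2^\rho q^{(m-\rho)(n-\rho)}$.*

*Proof.* Given $a$, choose $t\in\{0,1\}$ with $p=a-t\ne0$. Then

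$$
\begin{pmatrix}a&u\\ v&N\end{pmatrix}
=
\begin{pmatrix}p\\ v\end{pmatrix}\begin{pmatrix}1&p^{-1}u\end{pmatrix}
+
\begin{pmatrix}t&0\\ 0&N-p^{-1}vu\end{pmatrix}.
$$

As in Section 2, this gives $K(m,n,\rho)\le2K(m-1,n-1,\rho-1)$ for $\rho\ge1$. Apply this $\rho$ times. ∎

For $q=2$ the upper bounds of Theorem 2 and Proposition 3 coincide. They do not improve every known finite bound, but they do improve the following entries of Table I in [2], which were obtained there by a refined greedy argument.

| $(m,n,\rho)$ | Upper bound in [2] | Theorem 2 |
|---|---:|---:|
| $(5,5,2)$ | 2,773 | 2,048 |
| $(6,6,2)$ | 401,784 | 262,144 |
| $(7,7,2)$ | 233,549,482 | 134,217,728 |
| $(7,7,3)$ | 573,590 | 524,288 |
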